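\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{question}{Question}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\tri}{\triangle}
\newcommand{\pl}{\parallel}

\title{\large\bf SUMS OF TWO SQUARES, SELF-DUAL GRAPHS AND\\
DETERMINANTS OF PRIME ALTERNATING ACHIRAL KNOTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, for every odd sum of two squares other than $1$, $9$ and $49$,
a prime alternating achiral knot with this determinant. This proves a
conjecture of Stoimenow. The knots can be chosen strongly $-$achiral. Their
checkerboard graphs also settle his companion conjecture on the number of
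spanning trees in planar self-dual graphs without cut vertex.
\end{abstract}

\tableofcontents

\section{Introduction}

A knot is \emph{achiral} if it is isotopic to its mirror image. One of the
oldest obstructions to achirality comes from the \emph{determinant}
$\det(K)=|\Delta_K(-1)|$, where $\Delta$ is the Alexander polynomial. Hartley
and Kawauchi \cite{HK} deduced from work of Goeritz \cite{Go} that this odd
number is a sum of two squares when $K$ is achiral. (See \cite{FMP,BI} for
later treatments.)

Stoimenow \cite{St} proved the converse. His main theorem realizes each odd sum
of two squares by an achiral knot which is, at one's choice, prime \emph{or}
alternating. He found that the two properties cannot be combined for the values
$1$, $9$ and $49$, and conjectured that there is no other exception
\cite[Conjecture 4.2]{St}.\footnote{Statement numbers refer to the arXiv
version.} He confirmed this for squares, for sums of two coprime squares, and
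for numbers up to $2000$. Stanggassinger \cite{Sg} recently described the
determinants of achiral knots of braid index at most three, and found further
examples by computer. He lists the conjecture as open, and reports that a note
of Ferudun \cite{Fe} (which we have not seen) realizes the remaining values up
to $10^6$.

The purpose of this paper is to prove the conjecture in full: an odd number is
the determinant of a prime alternating achiral knot exactly if it is a sum of
two squares different from $1$, $9$ and $49$ (theorem \ref{main}).

The difficulty lies in the numbers $g^2(a^2+b^2)$, with $a,b$ coprime and $g$
composed of primes $\equiv3\bmod4$. The factor $g^2$ is easy to produce by
connected sum, and our task is to produce it inside a prime diagram.

In \S\ref{S2} we pass to plane graphs. We double a graph in a disc to a
self-dual graph, whose number of spanning trees is the norm of an explicit
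Gau\ss{}ian integer. This extends formulas of \cite[\S4]{St}, and is an analogue
for a half-turn of Tutte's theorem on antipodally self-dual maps \cite{Tu}.

After some arithmetic in \S\ref{S3}, we show in \S\ref{S4} that, with listed
exceptions, the pair of determinants $(a,b)$ of a rational tangle with
$a,b\ge2$ can be multiplied by $g$ without losing alternation or primeness. The
factor comes from an edge carrying no electric current. Such edges are the
crosses in the squared rectangles of Brooks, Smith, Stone and Tutte \cite{BSST}.

In \S\ref{S5} this reduces the problem to $a^2+b^2\in\{5,17,37,257\}$. For these
values we give families in which $g$ runs through the values of a linear or a
binary quadratic form.

All constructions can be checked by hand. The necessity of the condition,
including the exclusion of $9$ and $49$ by means of knot tables, is quoted from
\cite{HK,St}.

\section{Spanning trees and self-dual graphs\label{S2}}

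\subsection{Checkerboard graphs and networks}

Graphs may have multiple edges. We write $\tau(G)$ for the number of spanning
trees of $G$. If the edges have weights, each tree is counted with the product
of its weights. A graph is \emph{nonseparable} if it is connected, has at least
two edges, and has no loop and no cut vertex. A graph in $S^2$ is
\emph{self-dual} if a homeomorphism of $S^2$ takes it to its dual.

A connected graph $G\subset S^2$ is the checkerboard graph of an alternating
link diagram. The link has determinant $\tau(G)$, it is a knot when $\tau(G)$ is
odd, and the dual graph gives its mirror image (see \cite[\S6]{St}). If $G$ is
nonseparable, the diagram is reduced and prime, and then the link is prime by
Menasco's theorem \cite{Me}. Thus a nonseparable self-dual graph with $\tau(G)$
odd gives a prime alternating achiral knot.

\begin{defi}
A \emph{network} is a plane graph $N$ with two terminals $S,T$, which becomes a
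nonseparable plane graph on adding an edge $ST$. Its \emph{type} is
$(\tau(N),\tau(N/ST))$, where $N/ST$ is obtained by identifying the terminals.
\end{defi}

The type is Krebes's invariant \cite{Kr} of the corresponding tangle. A single
edge has type $(1,1)$, duality turns type $(a,b)$ into $(b,a)$, and parallel
connection acts by
\[
(a,b)\pl(c,d)=(ad+bc,\,bd)\,.
\]
Hence the Euclidean algorithm gives a \emph{rational} network of type $(a,b)$
for any coprime $a,b>0$.

Replacing an edge by a network preserves nonseparability. By deletion and
contraction, a network of type $(a,b)$ has the same effect on tree counts as
giving the edge the weight $a/b$ and multiplying by $b$. We use this as follows.

\medskip\noindent{\bf Convention.} A graph with non-negative rational weights
stands for the unweighted graph in which edges of weight $0$ are omitted, and
each edge of weight $a/b>0$ (in lowest terms) is replaced by a rational network
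of type $(a,b)$. Its tree counts are the weighted ones, multiplied by the product
of the denominators. If for one edge we use a network of type $(ga,gb)$ instead,
all these counts are multiplied by $g$.

\subsection{Doubles}

Let $\rho$ be a half-turn of $S^2$ about an axis through two points of the
equator, and measure longitude from one of them. Fix $d\ge2$ and let $v_j$, for
$1\le j\le d$, be the point of the equator at longitude $(-1)^j(j-\frac12)\pi/d$.
These \emph{nodes} are equally spaced, and the $\rho(v_j)$ are the midpoints of
the arcs between them.

Let $H$ be a connected graph in the northern hemisphere, which meets the equator
exactly in the nodes, these being vertices. Its dual $H^\dagger$ has a vertex in
each region of the hemisphere cut along $H$. Different arcs of the equator lie in
different regions, and we put their vertices at the points $\rho(v_j)$. The
\emph{double} of $H$ is
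\[
\widehat H=H\cup\rho(H^\dagger)\,.
\]
Its dual is $H^\dagger\cup\rho(H)=\rho(\widehat H)$, so it is self-dual. The
composition of $\rho$ with the reflection of $S^3$ in $S^2$ is an
orientation-reversing involution, which preserves the associated link and has
its two fixed points on it. In the case of a knot this means that the knot is
\emph{strongly $-$achiral}.

Add to $H$ the edges $v_1v_2,v_2v_3,\dots,v_{d-1}v_d$ with the alternating
weights $i,-i,i,\dots$, and let $z(H)\in\Z[i]$ be the weighted tree count of the
result.

\begin{prop}\label{double}
$\tau(\widehat H)=|z(H)|^2$.
\end{prop}

\begin{proof}
We work with functions on the nodes modulo constants. Let $\Lambda$ be the Schur
complement of the Laplacian of $H$ onto the nodes (the response matrix of
\cite{CIM}), and $\kappa$ the determinant of the block of inner vertices. Let $B$
be the Laplacian of the path $v_1\dots v_d$ with weights $1,-1,1,\dots$. The
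matrix-tree theorem gives $\tau(H)=\kappa\det\Lambda$ and
$z(H)=\kappa\det(\Lambda+iB)$.

Let $\Lambda'$ and $\kappa'$ be the same data for $\rho(H^\dagger)$. Identifying
the nodes of $H^\dagger$ gives the plane dual of $H$, so $\kappa'=\tau(H)$.

Prescribe values $h_j$ at the points $\rho(v_j)$ and extend them harmonically to
$H^\dagger$. The conjugate harmonic function on $H$ has the same energy, and its
current at $v_j$ is the jump of $h$ across $v_j$. The midpoints next to $v_j$ are
$\rho(v_{j-1})$ and $\rho(v_{j+1})$, where $v_0=v_1$ and $v_{d+1}=v_d$. Up to a
common sign the jump is therefore $(-1)^j(h_{j+1}-h_{j-1})=(Bh)_j$. The energy is
then $(Bh)^T\Lambda^{-1}(Bh)$, that is, $\Lambda'=B\Lambda^{-1}B$. Consequently
\[
\tau(\widehat H)=\kappa\kappa'\det(\Lambda+\Lambda')
=\kappa^2\det\Lambda\,\det\bigl((\Lambda+iB)\Lambda^{-1}(\Lambda-iB)\bigr)
=|z(H)|^2.\qedhere
\]
\end{proof}

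Substituting a network for an edge of $H$ substitutes it and its dual for two
edges of $\widehat H$, and so keeps the double nonseparable. We use four kinds of
$H$. The formulas give the weighted value of $z$, which has still to be
multiplied by the denominators.

\begin{enumerate}
\item For $d=2$, a single edge. Its double is a $2$-cycle. Substituting a network
of type $(a,b)$ gives $z=a+bi$.

\item For $d=3$, the triangle $\tri(p,q,r)$, with positive weights $p,q,r$ on
$v_2v_3$, $v_1v_2$, $v_1v_3$. Its double is $K_4$, and
\begin{equation}\label{ztri}
z=z_\tri=pq+1+r(p+q)+i(p-q)\,.
\end{equation}
(This family occurs in \cite[\S4.2]{St}.) In particular, for reduced fractions,
\begin{equation}\label{ztri1}
\tri(A/B,1,Y/X)\quad\text{has}\quad z=(X+Y)(A+B)+iX(A-B)\,.
\end{equation}

\item For $d=3$, the graph $K(s_1,s_2,s_3;p,q,r)$. It consists of the same
triangle, now with $p,q,r\ge0$, and an inner vertex joined to $v_j$ with weight
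$s_j>0$. The double has no loops and contains a spanning subdivision of $K_4$.
Here
\begin{equation}\label{zK}
\begin{split}
z={}&(s_1+s_2+s_3)z_\tri+(p-i)s_1(s_2+s_3)+(q+i)s_3(s_1+s_2)\\
&+rs_2(s_1+s_3)+s_1s_2s_3\,.
\end{split}
\end{equation}

\item For $d=5$, the graph $P(p,q,r;w,s)$, with weights $p\ge0$ and $q,r,w,s>0$
on $v_1v_2$, $v_2v_4$, $v_1v_4$, $v_3v_4$, $v_3v_5$. The double has the further
edges $fv_1,fv_2,fv_3,v_2v_5,v_4v_5$, with one new vertex $f$. (For $p=0$ the
edge $fv_1$ is contracted.) It has no loops and has the Hamiltonian cycle
$v_1v_2v_5v_4v_3f$. Eliminating $v_1$, $v_2$ and $v_5$ by series reductions, we
find
\begin{equation}\label{zP}
z=\zeta(ws+1-iw)-\eta(1+is),\quad
\eta=q(p+r+i)+r(p+i),\quad \zeta=\eta-i(p+r+i)\,.
\end{equation}
\end{enumerate}
In all four cases the double is nonseparable.

\section{Number theoretic preliminaries\label{S3}}

An odd sum of two squares has the form $g_0^2n_0$, where all prime factors of
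$g_0$ are $\equiv3\bmod4$ and all those of $n_0$ are $\equiv1\bmod4$. If $n_0$
has $\omega\ge1$ distinct prime factors, it has $2^{\omega-1}$ \emph{primitive}
representations $n_0=a^2+b^2$, that is, ones with coprime $a>b\ge1$ (see
\cite[\S3]{St}).

We also need that $2^e+1$ is a prime power only if it is a prime or $9$. Indeed,
let $\ell^j-1=2^e$ with $j>1$. For odd $j$ the factor $(\ell^j-1)/(\ell-1)$ is
odd and greater than $1$. For even $j$ both $\ell^{j/2}\pm1$ are powers of two.

\begin{defi}
A number $g>1$ is \emph{special} if it is a product of distinct primes
$\equiv3\bmod4$.
\end{defi}

\begin{lemma}\label{lin}
A special number $g$ can be written with coprime $x,y\ge1$ as
\[
\begin{array}{ll@{\qquad}ll}
4x+3y&\text{if }g\ne3,21, & 5x+3y&\text{if }g\ne3,7,\\
4x+5y&\text{if }g\ne3,7,11, & 8x+5y&\text{if }g\ne3,7,11,19,
\end{array}
\]
and as $9x+17y$ if $g$ is not in the set
\[
E=\{3,7,11,19,21,23,31,33,47,57,59,67,83,93,127,129,237\}.
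\]
\end{lemma}

\begin{proof}
A common factor of $x$ and $y$ divides $g$. For the first two forms take
$x\in\{1,2\}$ if $3\nmid g$. If $3\mid g$ and $g\ge33$, one of $x=3,6$ gives
$3\nmid y$. Also $21=5\cdot3+3\cdot2$.

For the next two forms take $x\in\{1,2,4,8\}$ in the required class modulo $5$.
This works for every odd $g$ prime to $5$ which exceeds $32$, resp.\ $64$. It
also works for the smaller special numbers in question, apart from
$59=8\cdot3+5\cdot7$.

For the last form take $1\le y\le8$ with $y\equiv-g\bmod9$. Then $g>17y$, except
for the members of $E$ up to $127$. (Only $g\le136$ has to be inspected.) A
common factor of $x$ and $y$ can only be $3$ or $7$, and it is removed by passing
to $(x-17,y+9)$, provided that $x>17$. The special numbers with such a common
factor and $x\le17$ are $129$ and $237$.
\end{proof}

\begin{lemma}\label{quad}
Let $\ell$ be a prime. There are coprime $x,y>0$ with
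\begin{enumerate}
\item[a)] $\ell=2x^2+6xy+3y^2$, if $\ell\equiv11\bmod12$;
\item[b)] $\ell=4x^2+12xy+3y^2$, if $\ell\equiv19\bmod24$;
\item[c)] $\ell=8y^2-x^2$ and $x<2y$, if $\ell\equiv7\bmod8$.
\end{enumerate}
A special number without prime factors $\equiv11\bmod12$ equals $x^2+xy+y^2$ for
some coprime $x\ge y>0$.
\end{lemma}

\begin{proof}
The rings $\Z[\sqrt3]$, $\Z[\sqrt6]$ and $\Z[\sqrt2]$ are principal, and $\ell$
splits in the respective ring. So $\pm\ell$ is a norm.

a) Reduction modulo $3$ fixes the sign: $\ell=3Y^2-X^2$. Choose $X,Y>0$ with $Y$
minimal. As $(2X-3Y,2Y-X)$ is also a solution, $X<Y$. Put $x=X$ and $y=Y-X$.

b) Here $\ell=U^2-6V^2$ with $U,V$ odd, so $\ell=3X^2-8Y^2$ with $X=U+2V$ and
$Y=(U+3V)/2$. Choose $X,Y>0$ with $X$ minimal. The solution $(5X-8Y,5Y-3X)$ shows
that $X>2Y$. Put $x=Y$ and $y=X-2Y$.

c) We have $\ell=2U^2-x^2$, and $U=2y$ by reduction modulo $8$. Choose $x,y>0$
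with $y$ minimal, and compare with the solution $(3x-8y,3y-x)$.

The last claim is the description of norms in $\Z[e^{\pi i/3}]$. Coprimality is
automatic, since the numbers represented are squarefree.
\end{proof}

\section{Multiplying the type of a network\label{S4}}

\begin{defi}
Let $g$ be special and $a,b>0$ coprime. The pair $(a,b)$ is
\emph{$g$-scalable} if there is a network of type $(ga,gb)$. It is
\emph{exceptional} for $g$ if $\{a,b\}=\{m,m+1\}$, where
\[
(g,m)=(21,2),\quad\text{or}\quad(g,m)=(7,5),\quad\text{or}\quad
g=3\text{ and }m+1\ge5\text{ is a Fermat prime.}
\]
The pair, or the fraction $a/b$, is \emph{regular} for $g$ if $a,b\ge2$ and it is
not exceptional.
\end{defi}

All three notions are symmetric in $a$ and $b$. The aim of this section is

\begin{theorem}\label{scal}
If $g$ is special, every pair which is regular for $g$ is $g$-scalable.
\end{theorem}

\subsection{Some explicit networks}

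\begin{lemma}\label{three}
If $a,b$ are coprime, $3\mid b$ and $a/b\ge2/3$, then $(a,b)$ is $3$-scalable.
\end{lemma}

\begin{proof}
We have $(A,3)\pl(a-Ab/3,\,b)=3(a,b)$. For at least one of $A=1,2$ the number
$a-Ab/3$ is positive and prime to $3$, and it is then prime to $b$.
\end{proof}

Let $W(c_1,\dots,c_5)$ be the Wheatstone bridge, with these weights on the edges
$Su$, $uT$, $Sv$, $vT$, $uv$. Its weighted tree counts are
\begin{align*}
\tau(W)&=c_1c_2(c_3+c_4)+c_3c_4(c_1+c_2)+c_5(c_1+c_3)(c_2+c_4)\,,\\
\tau(W/ST)&=(c_1+c_2)(c_3+c_4)+c_5(c_1+c_2+c_3+c_4)\,.
\end{align*}
They give the types in table \ref{tW}, where $x,y$ are coprime.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l||l|l}
(c_1,\dots,c_5)&\text{type}&(c_1,\dots,c_5)&\text{type}\\\hline
(1,1,2,2,\frac yx)&(4x+3y)\cdot(3,2)&(1,\frac12,1,\frac19,1)&7\cdot(5,11)\\
(2,2,\frac12,\frac12,\frac yx)&(4x+5y)\cdot(5,4)&(1,1,4,4,\frac12)&21\cdot(5,2)\\
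(\frac12,2,1,4,\frac yx)&(5x+3y)\cdot(6,5)&(\frac12,1,2,4,3)&21\cdot(5,3)\\
(2,\frac14,1,1,1)&7\cdot(4,5)&(\frac12,\frac{3k+1}k,1,1,1)&(25k+7,25k+6)\\
(\frac32,\frac32,1,1,1)&11\cdot(5,4)&(\frac12,3,1,1,\frac{k+1}k)&(25k+12,25k+11)
\end{array}
\]
\caption{\label{tW}}
\end{table}

For infinite series of pairs $(m+1,m)$ we perturb a network of type $(t^2,t^2)$.
We use three of them, with weight $1$ where none is indicated:
\begin{align*}
N_2&:\ Su,\ uT,\ Sv,\ vT;\\
N_3&:\ Sf,\ fu,\ uT,\ Sv,\ vT\ (\text{weight }2);\\
N_5&:\ Su\ (\text{weight }\tfrac12),\ uT\ (\text{weight }2),\ Sf,\ fT,\ fv,\ vT.
\end{align*}
The type of $N_t$ is $(t^2,t^2)$. Regard weights as conductances, and give $S$
and $T$ the potentials $1$ and $0$. Then $u$ and $v$ have potential $1/t$, and
$f$ has potential $2/t$. The vertices $u,v,T$ and $f$ (if present) lie on a common
face of $N_t+ST$. We also allow a pendant edge to be attached in this face at $u$
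or $v$, its free end taking over the name $u$ or $v$. This changes neither the
type nor the potentials.

Choose $o\in\{T,f\}$, and define $r_u,r_v,r_o$ by requiring that $r_u+r_v$,
$r_u+r_o$, $r_v+r_o$ be the effective resistances in $N_t/ST$ between the
respective vertices. Put $R=r_u+r_v$.

\begin{lemma}\label{bridge}
Let $c_u,c_v>0$ be rational with $c_ur_u=c_vr_v$, and let $\sigma$ be the product
of their denominators. Let $x\ge1$ and $y\ge0$ be coprime, and $k\ge0$ an
integer. In the above face add a vertex $w$, and edges $wu$, $wv$, $uv$, $wo$
with weights $c_u$, $c_v$, $y/x$, $1/k$. (For $k=0$ identify $w$ with $o$.) The
result is a network of type $g\cdot(m+1,m)$, where
\[
g=\sigma\bigl((c_u+c_v)(x+Ry)+Rc_uc_vx\bigr),\qquad
m=t^2\Bigl(k+r_o+\frac{r_ur_v}R+\frac1{c_u+c_v}\Bigr).
\]
\end{lemma}

\begin{proof}
The result is a network, because it arises from $N_t$ by adding paths inside a
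face. The quotient $\tau(N)/\tau(N/ST)$ is the conductance of $N$. Suppose two
vertices have potential difference $\delta$, and resistance $R'$ in $N/ST$. An
edge of weight $c$ between them is a rank one change of the Laplacian. It
multiplies $\tau(N/ST)$ by $1+cR'$, and adds $\delta^2/(R'+1/c)$ to the
conductance.

First add $wu$, $wv$ and $uv$. They carry no current, so the conductance is still
$1$, and $w$ has potential $1/t$. Eliminating $w$, we see that $\tau(N/ST)$
becomes
\[
t^2\sigma x\,(c_u+c_v)\Bigl(1+R\Bigl(\frac{c_uc_v}{c_u+c_v}+\frac yx\Bigr)\Bigr)
=t^2g\,.
\]
The condition $c_ur_u=c_vr_v$ says that the bridge between $w$ and $o$ is
balanced. Their resistance is therefore $R'=r_o+r_ur_v/R+1/(c_u+c_v)$, whatever
$y/x$ is. Now add $wo$, for which $|\delta|=1/t$. Then $\tau(N/ST)$ becomes
$t^2g(k+R')=gm$, and the conductance becomes $1+1/m$.
\end{proof}

Table \ref{tB} lists the instances we need.

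\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c|c|c|c}
&&o&(r_u,r_v,r_o)&(c_u,c_v)&m&g\\\hline
1&N_2&T&(\frac12,\frac12,0)&(1,1)&4k+3&3x+2y\\
2&N_3&T&(\frac23,\frac13,0)&(\frac12,1)&9k+8&4x+3y\\
3&N_3,\text{ pendant at }v&T&(\frac23,\frac43,0)&(2,1)&9k+7&7x+6y\\
4&N_3,\text{ pendant at }u&f&(\frac43,\frac23,\frac13)&(\frac12,1)&9k+13&5x+6y\\
5&N_5&T&(\frac25,\frac35,0)&(\frac32,1)&25k+16&8x+5y\\
6&N_5&f&(\frac35,\frac25,\frac15)&(2,3)&25k+16&11x+5y\\
7&N_5&f&(\frac35,\frac25,\frac15)&(1,\frac32)&25k+21&8x+5y\\
8&N_5&T&(\frac25,\frac35,0)&(1,\frac23)&25k+21&7x+5y
\end{array}
\]
\caption{\label{tB}}
\end{table}

\subsection{Proof of theorem \ref{scal}}

Fix $g$ and use induction on $a+b$, with $a>b\ge2$. By our convention it is
enough to find a weighted network of type $(a,b)$ or $(b,a)$ which has a regular
weight $c/d$ with $c+d<a+b$.

\medskip\noindent{\bf The case $a\ge b+2$.}
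We have $(a,b)=(1,1)\pl(a-b,b)$, so we are done unless $(a-b,b)$ is exceptional.
Then $(a,b)$ is $(2m+1,m)$ or $(2m+1,m+1)$.

For $g=21$ both pairs are in table \ref{tW}. For $g=7$ the pair $(5,11)$ is in
that table, and $(11,6)=(3,2)\pl(1,3)$. For $g=3$ we have $m\equiv4$ or
$7\bmod9$, and we use
\begin{align*}
(1,3)\pl\bigl(\tfrac{m-1}3,\,2m+1\bigr)&=3\,(m,2m+1),\\
(1,3)\pl\bigl(\tfrac{m+2}3,\,2m+1\bigr)&=3\,(m+1,2m+1)&&\text{if }m\equiv4\bmod9,\\
(1,3)\pl\bigl(\tfrac{m+2}9,\,\tfrac{2m+1}3\bigr)&=(m+1,2m+1)&&\text{if }m\equiv7\bmod9.
\end{align*}
The second pairs on the left are coprime. The last one is $(j,6j-1)$ with
$j\ge2$, hence regular.

\medskip\noindent{\bf The case $(a,b)=(m+1,m)$.}
By lemma \ref{three} we may assume that $m\equiv1\bmod3$ if $g=3$.

\smallskip\emph{1) $m\equiv3\bmod4$.} Use row 1 of table \ref{tB} with $x=1$.

\smallskip\emph{2) $m=2,4,5,6,8$.} Here $g\ne3$. The values $m=2,4,5$ follow from
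table \ref{tW} and lemma \ref{lin}. If $g\ne21$, then $m=6$ follows from
$(7,6)=(1,2)\pl(2,3)$, and $m=8$ from row 2 of table \ref{tB}. For $g=21$ we use
\[
(1,7)\pl(15,21)=21\,(6,7),\qquad (1,3)\pl(35,63)=21\,(8,9).
\]
The types $3\,(5,7)$ and $7\,(5,9)$ needed here exist. They arise from $3\,(3,2)$
(lemma \ref{three}) and $7\,(4,5)$ (table \ref{tW}) by adding parallel edges and
dualizing.

\smallskip\emph{3) $m=4k+1$ or $4k+2$, with $k\ge2$.} We have
\[
(1,2)\pl(k,2k+1)=(4k+1,4k+2),\qquad(1,2)\pl(k+1,2k+1)=(4k+3,4k+2),
\]
and the second pairs on the left are regular.

\smallskip\emph{4) $4\mid m$, and $m$ is not a power of two.} Write $m=BD$ with
coprime $B,D>1$, and solve $AD+BC=m+1$ with $0<A<B$ and $0<C<D$. Then
$(m+1,m)=(A,B)\pl(C,D)$. Say $A/B\ge C/D$. Then $A/B>1/2$, so $A\ge2$, and we are
done unless $(A,B)$ is exceptional.

In that case $A=B-1$ and $D=BC-1$. If $C\ge2$, then $(C,D)$ is regular. If $C=1$,
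then $m=A(A+1)$. As $4\mid m$, we have $A\ne2,5$. So $g=3$ and $A\equiv1\bmod3$,
which gives the excluded class $m\equiv2\bmod3$.

\smallskip\emph{5) $m=2^e\ge16$, and $m+1$ is not prime.} Then $m+1=BD$ with
coprime odd $B,D>1$. Solve $AD+BC=m$ in positive integers, so that
$(m,m+1)=(A,B)\pl(C,D)$. Say $A/B\ge C/D$. Then $A/B\ge\frac12-\frac1{2BD}$, and
as $B$ is odd, $A/B>1/2$. So $A\ge2$. If $(A,B)$ is exceptional, then $A=B-1$ and
$D=BC+1$. Hence $C$ is even, and $(C,D)$ is regular.

\smallskip\emph{6) $m+1\ge17$ is a Fermat prime.} Then $g\ne3$, and $m=2^{2^j}$
with $j\ge2$. Under repeated squaring, $(m\bmod25,\ m\bmod9)$ runs through the
cycle
\[
(16,7),\quad(6,4),\quad(11,7),\quad(21,4).
\]
For $m\equiv6$ or $11\bmod25$ we have $m\ge256$, and the last two networks in the
right half of table \ref{tW} have a regular weight. For $m\equiv16$ or
$21\bmod25$, lemma \ref{lin} and rows 5 and 7 of table \ref{tB} settle all
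$g\ne7,11,19$. If $m\equiv16$, row 3 gives $g=7,19$ and row 6 gives $g=11$. If
$m\equiv21$, row 8 gives $g=7,19$ and row 4 gives $g=11$. \qed

\section{Determinants of prime alternating achiral knots\label{S5}}

\subsection{The main theorem}

\begin{theorem}\label{main}
For an odd natural number $n$ the following are equivalent.
\begin{enumerate}
\item[1)] $n$ is the determinant of a prime alternating achiral knot.
\item[2)] $n$ is the determinant of a prime alternating strongly $-$achiral knot.
\item[3)] $n$ is the number of spanning trees of a nonseparable self-dual plane
graph.
\item[4)] $n$ is a sum of two squares, and $n\notin\{1,9,49\}$.
\end{enumerate}
\end{theorem}

This proves Conjectures 4.2 and 6.1 of \cite{St}. Each of 2) and 3) implies 1).
That 1) implies 4) is known: the determinant is a sum of two squares by
\cite{HK}, and $1$, $9$, $49$ are excluded in \cite[\S4.2, Proposition 4.1]{St}.

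Call $n$ \emph{realized} if $n=|z(H)|^2$ for some $H$ with nonseparable double.
By \S\ref{S2}, an odd realized number satisfies 2) and 3). So we must realize all
numbers in 4). Theorem \ref{scal} supplies the main rule:
\begin{equation}\label{rule}
\parbox{0.8\textwidth}{if $n$ is realized by a graph having a weight which is
regular for the special number $g$, then $g^2n$ is realized.}
\end{equation}
In particular $g^2(a^2+b^2)$ is realized whenever $(a,b)$ is regular for $g$.

\begin{exam}
Take $6413=11^2(7^2+2^2)$, the value which the searches in \cite{Sg} did not
find. The network $W(1,1,2,2,\frac12)$ has type $(33,22)$, and two parallel edges
turn this into $(77,22)$. The double gives a prime alternating achiral knot with
$20$ crossings and determinant $77^2+22^2=6413$.
\end{exam}

The numbers $g^2(a^2+1)$ are not reached in this way, and we treat them next.

\subsection{The numbers $g^2(a^2+1)$}

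\begin{prop}\label{ray}
If $g$ is special, $a>0$ is even and $a\ne2,4,6,16$, then $g^2(a^2+1)$ is
realized.
\end{prop}

\begin{proof}
Write $a=2^ec$ with $c$ odd. For $c=2k+1\ge5$, formula \eqref{ztri1} shows that
\begin{equation}\label{odd}
\tri\bigl(\tfrac{k+1}k,\,1,\,2^e-1\bigr)\quad\text{has}\quad z=a+i\,.
\end{equation}

Let first $g=3$, and write $a=3^ja'$ with $3\nmid a'$. If $a'\ge4$, take $X=3$,
$X+Y=a'$, $A+B=3^{j+1}$ and $A-B=1$ in \eqref{ztri1}, which gives $z=3(a+i)$.
Otherwise $a=2\cdot3^j$ with $j\ge2$. For $j=2$ use $18^2+1=17^2+6^2$. For
$j\ge3$ the number $k=(3^j-1)/2$ is not a power of two, so \eqref{rule} applies
to \eqref{odd}. From now on let $g\ne3$.

\emph{$c\ge5$.} Rule \eqref{rule} applies to \eqref{odd}, unless $(g,c)=(7,11)$
or $(21,5)$. In these cases $z=g(a+i)$ is given by
$\tri(\frac43,1,\frac{a-7}7)$, resp.\ $\tri(\frac{11}4,1,\frac{7\cdot2^e-3}3)$.

\emph{$c=3$.} For $a=12$ use $145=9^2+8^2$. For $e\ge3$ write $2^e=3B\pm1$ and
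put $A=2B\pm1$. Then $B\ge3$, so $A/B$ is regular, and $\tri(A/B,2,1)$ has
$z=3(A+B)+i(A-2B)=a\pm i$.

\emph{$c=1$.} If $a^2+1$ is not prime, it is not a prime power, and so it has a
second primitive representation. This pair is regular, since the pairs
exceptional for $7$ and $21$ represent the primes $61$ and $13$. If $a^2+1$ is
prime, then $a=2^{2^j}$ with $j\ge3$, and $a\equiv1\bmod17$. The graph
$\tri(\frac32,\frac43,\frac{a-18}{17})$ has $z=a+i$, and $4/3$ is regular.
\end{proof}

\begin{prop}\label{spor}
If $g$ is special and $a=2,6$ or $16$, then $g^2(a^2+1)$ is realized.
\end{prop}

\begin{proof}
Consider table \ref{tQ}. In each row, \eqref{ztri} or \eqref{zK}, multiplied by
the displayed denominators, gives the polynomial identity
\[
z=Q(x,y)\,(a+i)\,.
\]

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.55}
\begin{array}{c|c|l|l|l}
&a&Q(x,y)&H&\text{used for}\\\hline
\rm A&2&x^2+xy+y^2&K(\frac yx,1,1;\frac yx,0,0)&\\
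\rm B&2&2x^2+6xy+3y^2&K(1,\frac{x+y}y,\frac{2x+y}{x+y};1,0,0)&\ell\equiv11\ (12)\\
\rm C&6&x^2+xy+y^2&K(\frac{x+3y}{2x-y},1,1;\frac yx,0,0)&\ell\equiv7\ (12)\\
\rm D&6&2x^2+6xy+3y^2&\tri(\frac{3x+y}{x+4y},\frac x{x+3y},2)&\ell\equiv11\ (12)\\
\rm E&16&8y^2-x^2&\tri(\frac{2x+y}{13y-5x},\frac x{8y-3x},3)&\ell\equiv7\ (8)\\
\rm F&16&2x^2+6xy+3y^2&K(\frac yx,1,\frac{2x+19y}{13x-3y};1,1,0)&\ell\equiv11\ (24),\ y\le x\\
\rm F'&16&2x^2+6xy+3y^2&K(\frac{13y-2x}{19x+3y},1,\frac yx;1,1,0)&\ell\equiv11\ (24),\ y>x\\
\rm G&16&4x^2+12xy+3y^2&K(\frac yx,1,\frac{4x+22y}{10x-3y};1,1,1)&\ell\equiv19\ (24),\ y\le x\\
\rm G'&16&4x^2+12xy+3y^2&K(\frac{10y-4x}{22x+3y},1,\frac yx;1,1,1)&\ell\equiv19\ (24),\ y>x
\end{array}
\]
\caption{\label{tQ}}
\end{table}

Let $a=2$. If $g$ has no prime factor $\equiv11\bmod12$, row A and lemma
\ref{quad} realize $5g^2$. Otherwise let $\ell$ be such a factor. Row B realizes
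$5\ell^2$, its fractions being reduced. If $g\ne\ell$, we apply \eqref{rule} with
$g/\ell$. For $x\ge2$ the weight $\frac{2x+y}{x+y}$ is regular. For $x=1$ and
$y\ge2$ the weights $\frac{y+1}y$ and $\frac{y+2}{y+1}$ are not both exceptional.
For $x=y=1$ we have $\ell=11$, and the weight $\frac32$ is regular unless
$g=231$. That value is given by $\tri(\frac{16}5,1,\frac1{21})$, which has
$z=231(2+i)$.

Let now $a=6$ or $16$. For $g=3$ use row C with $x=y=1$, resp.\
$\tri(2,1,\frac{13}3)$. Otherwise choose a prime factor $\ell\ge7$ of $g$, the
row indicated for it, and $x,y$ with $Q(x,y)=\ell$ from lemma \ref{quad}. All
displayed numerators and denominators are then positive. The row contains a
\emph{short} fraction, with numerator $x$ or $y$, and another, \emph{long} one.

The short fraction is reduced. A common factor of the two entries of the long one
divides $\operatorname{Im}z=\ell$. It also divides the determinant of these two
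linear forms, which up to sign is $7$, $11$, $31$, $11\cdot23$, $8\cdot29$ in rows
C, D, E, F and F$'$, G and G$'$, respectively. So only $\ell=7$ in C, $\ell=11$ in
D and F, and $\ell=31$ in E need attention. There we take $(x,y)=(2,1)$, $(1,1)$
and $(1,2)$, and the long fractions are $\frac53$, $\frac45$, $\frac{21}{10}$ and
$\frac4{21}$. Thus $\ell^2(a^2+1)$ is realized in all cases.

If $g\ne\ell$, we need a weight which is regular for $g/\ell$. Both entries of
the long fraction are at least $3$. It is therefore regular unless they are
consecutive. This is impossible in row F, and in rows C, D, E, F$'$, G, G$'$ it
means that
\[
x-4y,\quad 2x-3y,\quad 7x-12y,\quad 21x-10y,\quad 6x-25y,\quad 26x-7y,
\]
respectively, equals $\pm1$. Then the entries of the short fraction are at least
$2$ and differ by at least $2$, except for
\[
(x,y)=(3,1),(5,1)\text{ in C},\quad(1,1)\text{ in D},\quad
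(1,2)\text{ in F}',\quad(4,1)\text{ in G}.
\]
The values of $Q$ are $13$, $31$, $11$, $26$, $115$, of which only $31$ and $11$
can be $\ell$. For $31$ the long fraction is $\frac89$, which is regular. For $11$
it is $\frac45$, which is regular unless $g=33$. Finally
$\tri(\frac74,1,\frac7{11})$ has $z=33(6+i)$.
\end{proof}

\begin{prop}\label{seventeen}
If $g$ is special, then $17g^2$ is realized.
\end{prop}

\begin{proof}
For $P(2,2,3;\frac yx,\frac14)$ we have $\eta=16+5i$ and $\zeta=17$ in
\eqref{zP}, and obtain
\[
z=(9x+17y)(1-4i)\,.
\]
By lemma \ref{lin} only $g\in E$ is left. The graphs in table \ref{t17} have
$z=g(4\pm i)$. The three remaining values $21$, $93$, $237$ follow by applying
\eqref{rule}, with the factor $3$, to the graphs for $7$, $31$ and
$79=9\cdot5+17\cdot2$. These have the weights $\frac23$, $\frac23$ and $\frac25$.
\end{proof}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.3}
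\begin{array}{r|l||r|l}
g&H&g&H\\\hline
3&\tri(2,1,\frac13)&47&K(1,3,\frac{10}7;1,0,1)\\
7&K(1,1,\frac23;1,0,1)&57&P(0,1,\frac37;3,5)\\
11&K(1,1,5;1,0,2)&59&K(1,\frac25,\frac72;1,0,2)\\
19&P(0,1,\frac13;3,4)&67&K(17,1,1;\frac23,1,0)\\
23&K(1,2,\frac65;1,0,1)&83&K(1,6,\frac9{20};1,0,0)\\
31&K(1,\frac23,\frac27;1,0,1)&127&K(1,\frac47,\frac2{15};1,0,1)\\
33&\tri(\frac74,1,\frac1{11})&129&K(\frac13,1,1;\frac{32}{19},1,0)
\end{array}
\]
\caption{\label{t17}}
\end{table}

\subsection{Proof of theorem \ref{main}}

Let $n=g_0^2n_0$ be as in \S\ref{S3}, with $n\ne1,9,49$.

Assume first $n_0=1$. (For achiral knots in general this case is in
\cite[Theorem 4.4]{St}; we need it with the symmetry in part 2).) The graph
$\tri(2,2,x/y)$ has $z=4x+5y$. By the proof of lemma \ref{lin} this covers all
$g_0>32$, and also $g_0=9,19,21,23,31$. The only other values are $11$ and $27$.
They are given by $K(1,1,1;1,1,r)$, which has $z=11+8r$.

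Now let $n_0>1$, and write $g_0=gh^2$ with $g$ squarefree. For $h>1$ there is a
network of type $(1,h)\pl(h-1,h)=(h^2,h^2)$, and substituting it for an edge
multiplies $z$ by $h^2$. So we may assume $g_0=g$. Choose a primitive
representation $n_0=a^2+b^2$. If $g=1$, the rational network of type $(a,b)$
realizes $n$. So let $g$ be special.

If $b=1$, propositions \ref{ray}, \ref{spor} and \ref{seventeen} apply. If
$(a,b)$ is regular, \eqref{rule} applies. It remains to consider exceptional
pairs $(m+1,m)$. The three smallest are given by
\[
\begin{array}{ll}
\tri(8,1,\frac16),&z=21(3+2i),\\[1mm]
K(1,5,1;5,0,0),&z=7(6+5i),\\[1mm]
K(1,2,1;3,0,0),&z=3(5+4i).
\end{array}
\]
In the other cases $g=3$ and $m=2^{2^j}\ge16$. Then $m\equiv1\bmod15$, so that
$n_0=2m^2+2m+1$ is divisible by $5$. It is not a power of $5$, since
$n_0\equiv1\bmod8$ would make the exponent even and $n_0\equiv2\bmod3$ would make
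it odd. Hence $n_0$ has another primitive representation. Its entries are not
consecutive, so it falls under one of the cases already settled. \qed

\medskip
We have not dealt with even numbers, which correspond to links. Proposition
\ref{double} holds for them as well, but theorem \ref{scal} would have to be
extended to even factors.

\begin{question}
Which even sums of two squares are determinants of prime alternating achiral
links? Are there only finitely many exceptions?
\end{question}

\end{document}
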